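\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ddc}{{\rm dd}^c}
\newcommand{\db}{\bar\partial}
\newcommand{\dA}{{\rm d}\mathcal A}
\newcommand{\M}{{\mathcal M}_\Sigma}
\newcommand{\wL}{\omega_{L^2}}
\newcommand{\wG}{\omega_{\rm Gr}}

\begin{document}
\baselineskip=15.5pt

\title{Vortex Metrics and Fubini--Study Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Biswas and Rom\~ao showed that the K\"ahler class of the $L^2$ metric of abelian
local vortices on a closed Riemann surface $\Sigma$ is induced by an embedding in a
Grassmannian when a quantization condition holds. They left open whether the metric
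itself is induced. We study this question for vortices of degree $d$ with target
${\rm Mat}_{r\times n}(\mathbb C)$. If $r\ge 2$ and $d\ge 2$, or if $n>r$ and $d$
is at least the gonality of $\Sigma$, we prove that no multiple of the $L^2$ metric
is induced by any holomorphic map to a projective space, whatever the metric on
$\Sigma$. For abelian local vortices with $d\ge2$, we prove that the $L^2$ metric
differs from all the Grassmannian metrics if the metric on $\Sigma$ has a continuous
symmetry or is generic. For an arbitrary metric on $\Sigma$, the same holds outside
finitely many values of the parameters.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The slow motion of gauged vortices is modelled by the geodesics of a K\"ahler metric
on their moduli space, the $L^2$ metric. Its definition involves solving a nonlinear
elliptic equation, and it is known explicitly in very few cases. The moduli space
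itself is a projective variety, so it also carries many explicit metrics of
Fubini--Study type. This paper asks whether the $L^2$ metric can be one of them.

Let $\Sigma$ be a compact connected Riemann surface of genus $g$ with a smooth
K\"ahler form $\omega_\Sigma$. Let $E\longrightarrow\Sigma$ be a Hermitian vector
bundle of rank $r$ and degree $d$, and let $n\ge r$. A vortex consists of a unitary
connection $A$ on $E$ and a section $\phi$ of $E^{\oplus n}$ such that
\begin{equation}\label{vor0}
\db_A\phi=0,\qquad \sqrt{-1}*F_A+\frac{e^2}{2}(\phi\phi^\dag-\tau)=0 ,
\end{equation}
where $e^2$ and $\tau$ are positive constants. We always assume that
\begin{equation}\label{q}
q:=\frac{\tau e^2}{4\pi}{\rm Vol}(\Sigma)>d .
\end{equation}
By the Hitchin--Kobayashi correspondence of \cite{BDW}, the moduli space
$\M=\M(n,r,d)$ is then the Quot scheme of holomorphic bundles of rank $r$ and degree
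$d$ with $n$ sections generating the generic fiber.

Biswas and Rom\~ao \cite{BR} used a line bundle of large degree $m$ on $\Sigma$ to
embed $\M$ in a Grassmannian, and so obtained a Fubini--Study form $\wG$ on $\M$.
Their main theorem concerns the case $n=r=1$, $d\ge2$. It says that $[\wG]$ is
proportional to the class of the $L^2$ K\"ahler form $\wL$ if
\begin{equation}\label{quant}
q\in\mathbb N\qquad\text{and}\qquad m=q+g-1 ,
\end{equation}
and for $g\ge 1$ only then. They raised the possibility that the metrics themselves
agree, and noted that this was undecided even for $g=0$.

The related results known to us are cohomological or asymptotic. The class $[\wL]$
was computed by Manton and Nasir \cite{MN}, Perutz \cite{P} and Baptista \cite{Ba1},
and prequantum line bundles for it are studied in \cite{BS,ER}. For $n=r=1$ and
$g=0$, Baptista and Manton \cite{BM} predicted that the rescaled $L^2$ metric tends
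to a Fubini--Study metric as $q$ decreases to $d$. Garc\'ia Lara and Speight
\cite{GS} proved this; see Rink \cite{R} for the fibers of the Abel--Jacobi map in
higher genus.

Here we compare the metrics at fixed values of the parameters. In
Section~\ref{structures} we note that, by a formula of Baptista, the classes agree
under \eqref{quant} for all $n$, $r$ and $d$. Our main result, Theorem~\ref{main},
is that the metrics do not. More precisely, suppose that $r\ge2$ and $d\ge2$, or that
$n>r$ and $d$ is at least the gonality of $\Sigma$. Then no positive multiple of
$\wL$ is induced by a holomorphic map to a projective space, for any $g$, any
$\omega_\Sigma$ and any $q>d$. The proof continues the K\"ahler potential to negative
values of the squared modulus of a deformation parameter.

In the remaining cases with $d\ge1$, every vortex is an abelian local vortex up to
trivial summands and the action of ${\rm U}(n)$. Abelian local vortices are the subject
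of Section~\ref{abelian}. For $d\ge2$, Theorem~\ref{mainab} shows that $\wL\ne\wG$ if
$\omega_\Sigma$ has a continuous symmetry or is generic. For an arbitrary
$\omega_\Sigma$, it shows this for all but finitely many pairs $(q,d)$. We have not been
able to exclude these possible exceptions. On the round sphere the answer is complete:
for $d\ge 1$, the metrics can agree exactly when $n=r$ and $d=1$ (Corollary~\ref{round}).

\section{The two K\"ahler structures}\label{structures}

We write $\ddc=\frac{\sqrt{-1}}{2\pi}\partial\db$, and
$\dA=\frac{\sqrt{-1}}{2\pi}{\rm d}z\wedge{\rm d}\bar z$ in a local coordinate $z$.
If $\alpha$ is a form $a\,{\rm d}\bar z$ or $a\,{\rm d}z$ with values in a Hermitian
bundle, then $|\alpha|^2$ denotes the 2-form $|a|^2\dA$. Integrals are over $\Sigma$
unless stated otherwise. Put $\varpi=\frac{\tau e^2}{4\pi}\omega_\Sigma$, so that
$\int\varpi=q$. After dividing $\phi$ by $\sqrt\tau$, the second equation in
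\eqref{vor0} becomes
\begin{equation}\label{vor}
\frac{\sqrt{-1}}{2\pi}F_A+(\phi\phi^\dag-1)\,\varpi=0 .
\end{equation}

A variation $(\alpha,\beta)$ of $(\db_A,\phi)$ has squared norm
$\int(|\alpha|^2+|\beta|^2\varpi)$. Infinitesimal complex gauge transformations act by
\[
R\xi=(-\db_A\xi,\ \xi\phi),\qquad \xi\in C^\infty(\Sigma,{\rm End}\,E).
\]
Adjoints and $L^2$ products of sections are taken with respect to $\varpi$. Since
$\phi$ has rank $r$ generically, the elliptic operator $R^*R$ has an inverse $G$. Let
$\Pi=1-RGR^*$ be the orthogonal projection onto $\ker R^*$. The $L^2$ length of the
tangent vector to $\M$ represented by $X=(\alpha,\beta)$ is $\|\Pi X\|$. We normalize
$\wL$ so that it restricts to
$\|\partial_t\|^2\frac{\sqrt{-1}}{2\pi}{\rm d}t\wedge{\rm d}\bar t$ on a holomorphic
disc. This differs from the normalization of \cite{BR} by a constant factor.

If $n>r$, then $\M$ may be singular. We give it the reduced structure, and identities
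between K\"ahler forms are meant on the smooth locus. By the implicit function theorem,
$\wL$ pulls back to a smooth form on the base of any holomorphic family parametrized
by a manifold. An identity $c\,\wL=F^*\omega_{\rm FS}$, with
$F:\M\longrightarrow\mathbb P^N$ holomorphic and $\omega_{\rm FS}=\ddc\log|Z|^2$,
therefore extends by continuity to a resolution of $\M$. It then holds on every
holomorphic disc in $\M$, since discs lift locally to the resolution after a ramified
base change.

Let $\mathcal L$ be a line bundle of degree $m$ such that $E^*\otimes\mathcal L$ is
globally generated and has vanishing $H^1$ for every point of $\M$. (This is the
bundle $\mathcal L^{\otimes\delta}$ of \cite{BR}.) The embedding of \cite{BR} sends
$(E,\phi)$ to the subspace
\[
H^0(\Sigma,E^*\otimes\mathcal L)\subset H^0(\Sigma,\mathcal L)^{\oplus n}.
\]
An inner product on $H^0(\Sigma,\mathcal L)^{\oplus n}$ and the Pl\"ucker map then
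define a pull-back $\wG$ of $\omega_{\rm FS}$. We allow {\em any} such $\mathcal L$ and
{\em any} inner product, not only the $L^2$ products used in \cite{BR}.

Let $\mathcal E\longrightarrow\M\times\Sigma$ be the universal bundle, and let $\eta$
be the first Chern class of its restriction to $\M\times\{{\rm point}\}$.

\begin{proposition}\label{class}
On the smooth locus of $\M(n,r,d)$,
\[
[\wG]-[\wL]=(m+1-g-q)\,\eta .
\]
\end{proposition}

\begin{proof}
In our normalization, \cite[Proposition 3.1]{Ba1} states that
$[\wL]=q\eta-\int_\Sigma{\rm ch}_2(\mathcal E)$. The Pl\"ucker bundle is dual to the
determinant of the direct image of $\mathcal E^*\otimes\mathcal L$. By
Grothendieck--Riemann--Roch, its first Chern class is
$(m+1-g)\eta-\int_\Sigma{\rm ch}_2(\mathcal E)$.
\end{proof}

We shall write an abelian local vortex as $(L,s)$, where $L$ is a Hermitian holomorphic
line bundle and $s$ is a holomorphic section with divisor $D$. We associate to it the
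2-form $V=|s|^2\varpi$. Equation \eqref{vor} and the maximum principle give
\begin{equation}\label{taubes}
\ddc\log|s|^2=V-\varpi+\delta_D,\qquad |s|\le1,\qquad \int V=k:=q-d .
\end{equation}

\section{Nonabelian and semilocal vortices}\label{nonabelian}

Recall that the gonality ${\rm gon}(\Sigma)$ is the least degree of a nonconstant
meromorphic function on $\Sigma$. This section proves the following result.

\begin{theorem}\label{main}
Let $\omega_\Sigma$ be any K\"ahler form on $\Sigma$, and let $q>d$. Assume that
\begin{itemize}
\item[(a)] $n>r$ and $d\ge{\rm gon}(\Sigma)$, or
\item[(b)] $r\ge2$ and $d\ge2$.
\end{itemize}
Then there is no holomorphic map $F$ from $\M(n,r,d)$ to a projective space such that
$F^*\omega_{\rm FS}=c\,\wL$ for a constant $c>0$. In particular, $\wL$ is not a
multiple of any $\wG$.
\end{theorem}

\begin{remark}
{\rm Suppose that $d\ge1$ and that both (a) and (b) fail. If $r=1$, the $n$ sections
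are proportional. If $r\ge2$, then $d=1$, the sections generate a trivial subsheaf of
colength one, and $E\cong\mathcal O(x)\oplus\mathcal O^{\oplus(r-1)}$. So the theorem
covers every moduli space that contains anything other than embedded abelian local
vortices.}
\end{remark}

\subsection{A disc in the moduli space}

Adding zero sections, or summands $(\mathcal O,1)$, does not change $L^2$ lengths. We
may therefore assume that $(n,r)=(2,1)$ in case (a), and that $(n,r)=(2,2)$ in case (b).

In case (a), choose a line bundle $L$ of degree $d$ with independent sections $s,s'$.
Give it the metric for which $(L,s)$ is a vortex. We consider the family
$\phi_t=(s,ts')$. For a real function $\psi=\psi_1$, put
\[
V_1=V,\qquad \rho=0,\qquad \rho'=e^{\psi_1}|s'|^2\varpi .
\]

In case (b), choose a vortex $(L,s)$ whose divisor $D$ is reduced, and two distinct
points $x,x'$ of $D$. Let $w_0$ be a smooth function equal to $1$ near $x$ and to $0$
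near the other points of $D$. For $\xi\in C^\infty(\Sigma,L^{-1})$, set
\[
w=w_0+\xi s,\qquad \alpha=-s^{-1}\db w\in\Omega^{0,1}(\Sigma,L^{-1}).
\]
We consider the family
\begin{equation}\label{family}
\db_t=\begin{pmatrix}\db&t\alpha\\0&\db\end{pmatrix},\qquad
\phi_t=\begin{pmatrix}1&tw\\0&s\end{pmatrix}
\end{equation}
on the smooth bundle $\mathcal O\oplus L$. Changing $\xi$ amounts to a unipotent gauge
transformation. For a pair of real functions $\psi=(\psi_1,\psi_2)$, put
\[
V_1=\varpi,\qquad V_2=V,\qquad \rho=e^{\psi_1-\psi_2}|\alpha|^2,\qquad
\rho'=e^{\psi_1}|w|^2\varpi ,
\]
where $\xi=\xi(\psi)$ is chosen to minimize $\int(\rho+\rho')$. Thus $\xi$ is the unique
solution of the coercive linear elliptic equation
\begin{equation}\label{E0}
\db^*(e^{\psi_1-\psi_2}\alpha)=e^{\psi_1}w\,s^\dag .
\end{equation}

In both cases we define, for $\sigma\in\mathbb R$,
\[
\mathcal N(\psi)=\int(\rho+\rho'),\qquad
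S(\sigma,\psi)=\sum_i\int\Big(\tfrac12|\db\psi_i|^2+(e^{\psi_i}-1-\psi_i)V_i\Big)
+\sigma\mathcal N(\psi).
\]
Note that $\mathcal N>0$. We call $(\sigma,\psi)$ a {\em solution} if $\psi$ is a
critical point of $S(\sigma,\cdot)$, that is, if
\begin{align}
\ddc\psi_1&=(e^{\psi_1}-1)V_1+\sigma(\rho+\rho'),\label{E1}\\
\ddc\psi_2&=(e^{\psi_2}-1)V_2-\sigma\rho .\label{E2}
\end{align}
Equation \eqref{E2} is omitted in case (a).

The right-hand sides are real-analytic maps from $\mathbb R\times C^{1,1/2}$ to
$C^{0,1/2}$; in case (b) this follows from the Schauder theory for \eqref{E0}. So on
$\mathbb R\times C^{2,1/2}$ we have a real-analytic equation whose linearization in
$\psi$ is Fredholm of index zero. A solution is {\em nondegenerate} if this
linearization is invertible. By strict convexity, $(0,0)$ is the only solution with
$\sigma=0$, and it is nondegenerate. It lies on an analytic arc of solutions
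$(\sigma,\psi_\sigma)$, and we set
\[
K(\sigma)=S(\sigma,\psi_\sigma),\qquad\text{so that}\qquad
K(0)=0,\quad K'(\sigma)=\mathcal N(\psi_\sigma).
\]
The next lemma is an instance of the familiar description of K\"ahler potentials as
critical values of an action; compare \cite{CM}.

\begin{lemma}\label{potential}
Near $t=0$, the pull-back of $\wL$ to the $t$-disc is $\ddc K(|t|^2)$.
\end{lemma}

\begin{proof}
Put $\sigma=|t|^2$, and multiply the metric on the $i$-th summand of $E$ by
$e^{\psi_i}$. In case (a), equation \eqref{vor} for the new metric is \eqref{E1}. In
case (b), its off-diagonal entry is $t$ times \eqref{E0}. The form $t\alpha$ contributes
${\rm diag}(\sigma\rho,-\sigma\rho)$ to the curvature term, and the diagonal entries
of $\phi_t\phi_t^\dag\,\varpi$ are $e^{\psi_1}V_1+\sigma\rho'$ and $e^{\psi_2}V_2$. So
the diagonal entries of \eqref{vor} are \eqref{E1} and \eqref{E2}. In both cases,
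$\psi_\sigma$ gives the vortex corresponding to $t$.

Multiplying the second of the two sections by a phase is gauge equivalent to rotating
$t$. This circle action is Hamiltonian. Its Hamiltonian $H$ is the squared $L^2$ norm
of the second section, so $\|\partial_t\|^2={\rm d}H/{\rm d}\sigma$. In case (a),
$H=\sigma\mathcal N$. In case (b), integrating \eqref{E2} gives
\[
H=\sigma\int\rho'+\int e^{\psi_2}V=\sigma\mathcal N+k .
\]
Hence $\|\partial_t\|^2=(\sigma K')'=\partial_t\partial_{\bar t}K(|t|^2)$.
\end{proof}

\subsection{Negative values of the parameter}

Solutions with $\sigma<0$ are not vortices, but they satisfy useful estimates. Let
$(\sigma,\psi)$ be a solution with $\sigma\le0$. Multiply \eqref{E1} by
$\min(\psi_1,0)$ and \eqref{E2} by $\max(\psi_2,0)$, and integrate. This gives
\begin{equation}\label{signs}
\psi_1\ge0,\qquad\psi_2\le0 .
\end{equation}
The hypotheses on $d$ are used in the following lemma.

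\begin{lemma}\label{lower}
For every $\varepsilon>0$, the function $S$ is bounded below on the set of solutions
with $\sigma\le-\varepsilon$.
\end{lemma}

\begin{proof}
Integrating \eqref{E1} gives $\sigma\mathcal N=-\int(e^{\psi_1}-1)V_1$. The terms of $S$
with $i=2$ are nonnegative, so
\[
S\ge\tfrac12\int|\db\psi_1|^2-\int\psi_1V_1 .
\]
Suppose that $S\to-\infty$ along a sequence of solutions with $\sigma\le-\varepsilon$.
Then the mean $a$ of $\psi_1$ with respect to $V_1$ tends to $+\infty$, and
$\int|\db\psi_1|^2=O(a)$. By the Poincar\'e inequality,
\begin{equation}\label{flat}
\psi_1/a\longrightarrow1\quad\text{in } L^2 .
\end{equation}

In case (a), the meromorphic function $s/s'$ is nonconstant. So there are a disc $U$ and
a constant $\varepsilon'>0$ with $\varepsilon|s'|^2-|s|^2\ge\varepsilon'$ on $U$. By
\eqref{E1}, we have $\ddc\psi_1\le-\varepsilon'e^{\psi_1}\varpi$ on $U$. For a nonzero
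test function $\zeta\ge0$ supported in $U$, we get
\[
\varepsilon'\int\zeta e^{\psi_1}\varpi\le-\int\psi_1\,\ddc\zeta=O(a).
\]
By \eqref{flat} and Jensen's inequality, the left-hand side grows exponentially in $a$.
This is a contradiction.

In case (b), take a meromorphic 1-form $\vartheta$ whose only poles are simple poles at
$x$ and $x'$, with residues $1$ and $-1$. Then $s\vartheta$ is holomorphic. For every
$\xi$ we have $w(x)=1$ and $w(x')=0$, so Stokes' theorem gives
\[
1=\frac1{2\pi}\Big|\int\db w\wedge\vartheta\Big|
=\frac1{2\pi}\Big|\int\alpha\wedge s\vartheta\Big| .
\]
Integrating \eqref{E2} gives $-\sigma\int\rho=\int(1-e^{\psi_2})V\le k$. By the
Cauchy--Schwarz inequality and \eqref{signs},
\[
1\le\int\rho\,\cdot\int e^{\psi_2-\psi_1}|s\vartheta|^2
\le\frac k\varepsilon\int e^{-\psi_1}|s\vartheta|^2 .
\]
But $e^{-\psi_1}\le1$, and $e^{-\psi_1}\to0$ in measure by \eqref{flat}. So the right-hand
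side tends to zero, which is again a contradiction.
\end{proof}

\begin{lemma}\label{compact}
A set of solutions with $\sigma\le0$ on which $\sigma$, $\mathcal N$ and $S$ are bounded
is relatively compact in $\mathbb R\times C^{2,1/2}$.
\end{lemma}

\begin{proof}
The quantity $S-\sigma\mathcal N$ is bounded. It controls $\int|\db\psi_i|^2$ and, by
Jensen's inequality, the mean of $\psi_i$ with respect to $V_i$. So $\psi$ is bounded in
$W^{1,2}$. By the Moser--Trudinger inequality, $e^{\pm\psi_i}$ is bounded in $L^p$ for
every $p<\infty$.

In case (b), \eqref{signs} gives $\int(|\alpha|^2+|w|^2\varpi)\le\mathcal N$. Hence $\xi$
is bounded in $W^{1,2}$, and $w$ is bounded in every $L^p$. The form
$e^{\psi_1-\psi_2}\alpha$ is bounded in $L^{3/2}$ by H\"older's inequality. Since $\db^*$
is elliptic on $(0,1)$-forms, \eqref{E0} bounds this form in every $W^{1,p}$, and hence
uniformly. By \eqref{signs}, $\rho$ is uniformly bounded too.

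In both cases, the right-hand sides of \eqref{E1} and \eqref{E2} are now bounded in every
$L^p$. So $\psi$ is bounded in every $W^{2,p}$. In case (b), it follows that $\alpha$ and
$w$ are bounded in every $W^{1,p}$. The right-hand sides are therefore bounded in
$C^{0,3/4}$, and $\psi$ is bounded in $C^{2,3/4}$.
\end{proof}

The last step of the next proof uses the way analytic arcs of solutions continue through
degenerate points. This idea is due to Dancer \cite{D}; see also \cite{BT}.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $F$ exists. By Lemma~\ref{potential}, its restriction to the $t$-disc has a
holomorphic lift $\sum_jF_jt^j$ near $0$ such that
\[
e^{cK(|t|^2)}=\Big|\sum\nolimits_jF_jt^j\Big|^2 .
\]
Comparing Taylor coefficients shows that the vectors $F_j$ are mutually orthogonal, so
only finitely many of them are nonzero. Hence $e^{cK(\sigma)}$ agrees near $\sigma=0$
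with a polynomial $P(\sigma)$. It satisfies $P(0)=1$ and $P'(0)>0$. Let $Z$ be the set
of all solutions $(\sigma,\psi)$ with
\begin{equation}\label{Z}
\sigma\le0,\qquad P(\sigma)=e^{cS(\sigma,\psi)},\qquad
P'(\sigma)=c\,\mathcal N(\psi)P(\sigma).
\end{equation}
Near $(0,0)$, the set $Z$ is the half-arc $\{(\sigma,\psi_\sigma)\mid\sigma\le0\}$.

We claim that $Z$ is compact. On $Z$ we have $P'/P>0$, whereas $P'/P<0$ for all
sufficiently negative $\sigma$. So $\sigma$ is bounded on $Z$, and $S=c^{-1}\log P$ is
bounded above. It is also bounded below: near $\sigma=0$ because $P(0)=1$, and elsewhere
by Lemma~\ref{lower}. Then $\mathcal N=P'/(cP)$ is bounded. Since $Z$ is closed, the
claim follows from Lemma~\ref{compact}.

Let $Y\subset Z$ be the subset of nondegenerate solutions, and take a point $p\in Z$ with
$\sigma<0$. Near $p$, Lyapunov--Schmidt reduction identifies $Z$ with a real-analytic
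subset of a finite-dimensional space. It identifies $Y$ with the part of this subset where
an analytic Jacobian determinant $J$ is nonzero. The function $\sigma$ is locally
injective on $Y$, so $Y$ is semianalytic of dimension at most one. Near $p$, the set
$Y\setminus\{p\}$ is therefore a finite union of disjoint half-branches ending at $p$. By
Puiseux parametrization, each is one half of a unique injective analytic arc through $p$.
The equations defining $Z$ hold along the whole arc, and $J$ has at most an isolated
zero on it. So the opposite half also lies in $Y$, and the number of half-branches at $p$
is even.

The compact set $\overline Y$ is thus a finite graph. All its vertices have even valence,
except $(0,0)$, which has valence one. No such graph exists.
\end{proof}

\section{Abelian local vortices: $n=r=1$}\label{abelian}

Now $\M={\rm Sym}^d(\Sigma)$. The circle actions of Section~\ref{nonabelian} are no
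longer available, and we use instead the special form of the metrics $\wG$.

\begin{theorem}\label{mainab}
Let $n=r=1$ and $2\le d<q$.
\begin{itemize}
\item[(i)] If $\omega_\Sigma$ admits a nonzero Killing field, then $\wL$ is not a multiple
of any $\wG$.
\item[(ii)] For every $\omega_\Sigma$ there is a number $q_0$, independent of $d$, such that
$\wL$ differs from every $\wG$ whenever $q\ge q_0$.
\item[(iii)] Fix $\Sigma$, $q$ and $d$. Among the area forms $\varpi$ of total area $q$,
there is an open dense set, in the $C^\infty$ topology, for which $\wL$ differs from every
$\wG$.
\end{itemize}
\end{theorem}

Since $\eta\ne0$, Proposition~\ref{class} shows that $\wL=\wG$ forces \eqref{quant}. So
(ii) leaves only finitely many pairs $(q,d)$. For $g\ge1$, proportionality of the two forms
already forces \eqref{quant} by \cite{BR}, and hence equality. The theorem extends to
$r=1$ and any $n$ by restriction to $\M(1,1,d)\subset\M(n,1,d)$.

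\subsection{An identity at a multiple vortex}

We start with a form of the curvature formula for a K\"ahler quotient; compare \cite{BS}.

\begin{lemma}\label{second}
Let $(L,s)$ be a vortex, and let $(\db+\alpha(t),s+\beta(t))$ be a holomorphic family of
pairs with
\[
\gamma(t):=(\alpha(t),\beta(t))=tX+\tfrac12t^2X'+O(t^3),\qquad R^*X=0 .
\]
Put $\mu=|\dot\beta(0)|^2$ and $\lambda(t)=\|\partial_t\|^2$. Then, at $t=0$,
\[
\lambda=\|X\|^2,\qquad\lambda_t=\langle X',X\rangle,\qquad
\lambda_{t\bar t}=\|\Pi X'\|^2-2\langle G\mu,\mu\rangle .
\]
\end{lemma}

\begin{proof}
The gauge transformation $\exp(-\frac12t^2GR^*X')$ replaces $X'$ by $\Pi X'$, so we may
assume that $R^*X'=0$. At $(\db+\alpha,s+\beta)$, the left-hand side of \eqref{vor} is
$(2\,{\rm Re}\,R^*\gamma+|\beta|^2)\varpi$. The vortex in the same orbit is therefore
obtained by applying $e^\xi$, where $\xi=-\frac12|t|^2G\mu+O(|t|^3)$ is real. Hence
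\[
\lambda(t)=\min_f\big\|\big(\dot\alpha-\db f,\ e^\xi(\dot\beta+f(s+\beta))\big)\big\|^2 ,
\]
and the minimizer $f$ is $O(|t|)$. Up to $O(|t|^3)$, the expression being minimized is
\[
\|\dot\gamma\|^2+2\langle\xi,\mu\rangle+\|Rf\|^2+2\,{\rm Re}\,\langle tf,\mu\rangle .
\]
Its minimum is $\|\dot\gamma\|^2-2|t|^2\langle G\mu,\mu\rangle+O(|t|^3)$.
\end{proof}

Suppose that $D=2x+D'$, where the effective divisor $D'$ may contain $x$. Let $z$ be a
coordinate centered at $x$. Consider functions $f$ that are smooth on $\Sigma$ apart from
a principal part $c_1z^{-1}+c_2z^{-2}$ at $x$. Then $Rf=(-\db f,fs)$, computed away from
$x$, extends smoothly. It represents the tangent vector to the curve of divisors
$\{z^2+t(c_1z+c_2)=0\}+D'$. Put
\[
Q(f)=\|Rf\|^2=\int\big(|\db f|^2+|f|^2V\big).
\]
For $j=1,2$, let $\chi_j$ minimize $Q$ among the functions with principal part $z^{-j}$.
Then $R^*R\chi_j=0$, which means that
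\begin{equation}\label{chi}
\ddc\chi_j=\chi_jV\qquad\text{away from }x .
\end{equation}
Define
\begin{gather*}
h_1=Q(\chi_1),\qquad h_2=\min_{c\in\mathbb C}Q(\chi_2+c\chi_1),\qquad\mu=|\chi_1s|^2,\\
\Theta(V)=h_2-2h_1^2+2\langle G\mu,\mu\rangle
-\min_f\int\big(|\db f|^2+|\chi_1^2+f|^2V\big),
\end{gather*}
where the last minimum is over functions with at most a simple pole at $x$. We have
$\langle G\mu,\mu\rangle=\int u|\chi_1|^2V$, where $-\ddc u+uV=|\chi_1|^2V$. So $\Theta$
depends only on $V$ and $z$, and not otherwise on $\varpi$. Rescaling $z$ multiplies it by
a positive constant. Taking $f=0$ gives
\begin{equation}\label{thetalow}
\Theta(V)\ge h_2-2h_1^2-\int|\chi_1|^4V .
\end{equation}

\begin{lemma}\label{identity}
If $\wL=\wG$, then $\Theta(V)=0$.
\end{lemma}

\begin{proof}
We work on the surface of divisors $\{z^2-e_1z+e_2=0\}+D'$. At the origin, $h_1$ is the
squared length of $\partial_{e_1}$, and $h_2$ is the squared length of the component of
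$\partial_{e_2}$ orthogonal to $\partial_{e_1}$. Consider the curve $e_1=-t$, $e_2=t^2/2$.
We compute $B:=\lambda_{t\bar t}-|\lambda_t|^2/\lambda$ at $t=0$ for both metrics.

Let $\zeta$ be a cutoff function equal to $1$ near $x$. The curve is represented by the
smooth sections
\[
s_t=s\,\Big(1+\frac tz+\frac{t^2}{2z^2}\Big)^{\zeta}e^{t(\chi_1-\zeta/z)}
=s\big(1+t\chi_1+\tfrac12t^2\chi_1^2\big)+O(t^3),
\]
with Dolbeault operators $\db-\db\log(s_t/s)=\db-t\,\db\chi_1+O(t^3)$. Thus $X=R\chi_1$ and
$X'=(0,\chi_1^2s)$. By Lemma~\ref{second}, $B+2\langle G\mu,\mu\rangle$ is the squared
distance from $X'$ to ${\rm im}\,R+\mathbb CX$. Therefore
\[
\Theta(V)=h_2-2h_1^2-B .
\]

Now let $U=H^0(\Sigma,\mathcal L(-D'))$. Evaluation in a local frame gives a holomorphic
map $\epsilon(z)=\sum_j\epsilon_jz^j$ with values in $U^*$. The vectors
$\epsilon_0,\epsilon_1,\epsilon_2$ are independent by our assumptions on $\mathcal L$.
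Passing from subspaces of $U$ to their annihilators, we find $\wG=\ddc\log|F|^2$, where
\begin{align*}
F&=\frac{\epsilon(z_1)\wedge\epsilon(z_2)}{z_2-z_1}\\
&=\epsilon_0\wedge\epsilon_1+e_1\,\epsilon_0\wedge\epsilon_2
+(e_1^2-e_2)\,\epsilon_0\wedge\epsilon_3+e_2\,\epsilon_1\wedge\epsilon_2+\cdots .
\end{align*}
Here $z_1,z_2$ are the roots of $z^2-e_1z+e_2$, and the omitted terms have degree at least
three in them. Let $T$ be the span of $\epsilon_0\wedge\epsilon_1$ and
$\epsilon_0\wedge\epsilon_2$. The definition of the Fubini--Study metric and the Gauss
equation give, at the origin,
\begin{align*}
h_2&={\rm dist}(\epsilon_1\wedge\epsilon_2-\epsilon_0\wedge\epsilon_3,\,T)^2/|F|^2,\\
B+2h_1^2&={\rm dist}(\epsilon_1\wedge\epsilon_2+\epsilon_0\wedge\epsilon_3,\,T)^2/|F|^2 .
\end{align*}
Gram--Schmidt orthogonalization of the $\epsilon_j$, without normalization, preserves $T$.
It changes $\epsilon_1\wedge\epsilon_2$ and $\epsilon_0\wedge\epsilon_3$ only by elements
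of $T$, and makes them orthogonal to each other and to $T$. So the two distances are equal.
\end{proof}

\subsection{Rotationally symmetric profiles}

We now show that this identity fails when $V$ is close to a radial form on the plane.

\begin{lemma}\label{radial}
Let $V=v\,\dA$ on $\mathbb C$, where $v$ is continuous, radial, positive on $\mathbb C^*$
and $O(|z|^4)$ at $0$. For $j=1,2$, let $\chi_j$ solve \eqref{chi} on $\mathbb C^*$, with
$\chi_j-z^{-j}$ bounded. Then $\chi_1$ and $\chi_2$ are $Q$-orthogonal, and, with all
integrals taken over $\mathbb C$,
\[
Q(\chi_2)>2\,Q(\chi_1)^2+\int|\chi_1|^4V .
\]
\end{lemma}

\begin{proof}
Every solution of \eqref{chi} satisfies
\begin{equation}\label{subh}
\ddc|\chi|^2=|\partial\chi|^2+|\db\chi|^2+2|\chi|^2V .
\end{equation}
Bounded subharmonic functions on $\mathbb C$ are constant, so bounded solutions vanish and
$\chi_j$ is unique. By symmetry, $\chi_j=f_j(y)e^{-\sqrt{-1}j\theta}$ with $f_j$ real, where
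$y=\log|z|^2$ and $\theta=\arg z$. With $\nu=|z|^2v$, the equation becomes
$f_j''=(j^2/4+\nu)f_j$. Set
\[
a_j=-f_j'-\tfrac j2f_j,\qquad b_j=-f_j'+\tfrac j2f_j .
\]
Then $a_j'=\frac j2a_j-\nu f_j$ and $b_j'=-\frac j2b_j-\nu f_j$. The function $f_j^2$ is
bounded as $y\to+\infty$ and satisfies $(f_j^2)''\ge\frac12f_j^2$. So it tends to zero
together with its derivative. Since $(a_jf_j)'=-a_j^2-\nu f_j^2$, we obtain
\begin{equation}\label{positive}
a_jf_j=\int_y^\infty(a_j^2+\nu f_j^2)\,{\rm d}y>0 .
\end{equation}
Hence $f_j>0$, $a_j>0$, and $\kappa_j:=a_j/b_j$ lies in $(0,1)$.

The function $\chi_j-z^{-j}$ is $C^1$ at $0$. So $f_j\sim e^{-jy/2}$ and
$b_j\sim je^{-jy/2}$ as $y\to-\infty$. The integral in \eqref{positive} tends to
$Q(\chi_j)$, and therefore $\kappa_j\sim j^{-1}Q(\chi_j)e^{jy}$. We also have
\[
\kappa_j'=j\kappa_j-\frac\nu j(1-\kappa_j)^2,\qquad
\frac{b_1'}{b_1}=-\frac12-\nu(1-\kappa_1).
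\]
It follows that $\Delta:=\kappa_2-\kappa_1^2$ satisfies
\[
\Delta'=\Big(2+\frac\nu2(2-\kappa_2-\kappa_1^2)\Big)\Delta-\frac\nu2(1-\kappa_1)^4 .
\]
If $\Delta\le0$ at some point, this equation forces $\Delta\to-\infty$, which is impossible.
So $\Delta>0$, and consequently
$\frac12(2-\kappa_2-\kappa_1^2)<1-\kappa_1^2<4(1-\kappa_1)$. Since $f_1=b_1(1-\kappa_1)$,
we get
\[
(b_1^4\Delta)'<-\tfrac12\nu f_1^4 .
\]
The function $b_1^4\Delta$ is positive and tends to $\frac12Q(\chi_2)-Q(\chi_1)^2$ as
$y\to-\infty$. Integrating over $\mathbb R$ gives the inequality. Orthogonality follows
from the angular dependence.
\end{proof}

Consider a sequence of forms $V_i$ on $\Sigma$, coming from vortices with a multiple zero
at $x_i$. We say that it has a {\em radial limit} if there are coordinates $z$ centered at
$x_i$, whose ranges exhaust $\mathbb C$, with the following properties. Writing
$V_i=v_i\,\dA$, we have $v_i\le C|z|^4$ on the unit disc, and $v_i$ converges locally
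uniformly to a radial function that is positive on $\mathbb C^*$.

\begin{lemma}\label{stable}
If $V_i$ has a radial limit, then $\Theta(V_i)>0$ for large $i$.
\end{lemma}

\begin{proof}
It suffices to find, in every subsequence, a further subsequence with this property. Fix a
cutoff function $\zeta(z)$. By minimality, $Q(\chi_j)\le Q(\zeta z^{-j})$, which is bounded
in $i$. So $Q$ is bounded on the smooth functions $\chi_j-\zeta z^{-j}$, and they are bounded
in $W^{1,2}_{\rm loc}(\mathbb C)$. By \eqref{chi} and elliptic estimates, a subsequence
converges in $C^1_{\rm loc}(\mathbb C)$. By \eqref{subh} and the maximum principle,
$|\chi_j|$ is uniformly bounded on the complement in $\Sigma$ of the unit disc. The limits
are therefore the functions of Lemma~\ref{radial}.

By \eqref{subh}, the part of $Q(\chi_j)$ coming from the complement of
$\{\log|z|^2\le y\}$ is at most the flux of $|\chi_j|^2$ through the boundary circle. This
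flux converges to $-(f_j^2)'(y)$, which tends to zero as $y\to+\infty$. So the $Q$-products
of $\chi_1$ and $\chi_2$ converge to their planar values. The same holds for
$\int|\chi_1|^4V_i$, because $\chi_1$ is bounded outside the unit disc. Now apply
\eqref{thetalow} and Lemma~\ref{radial}.
\end{proof}

\subsection{Vortices with a radial limit}

The next lemma uses Baptista's observation \cite{Ba2} that adding vortices amounts to
solving the vortex equation for the degenerate area form $V$.

\begin{lemma}\label{add}
Let $V_i'$ be the forms of a sequence of vortices, and let $p\ge2$ be an integer. Suppose
that, in coordinates centered at $x_i$ whose ranges exhaust $\mathbb C$, these forms
converge locally uniformly to $v'\dA$. Assume that $v'$ is positive and radial, with
$p<\int_{\mathbb C}v'\dA\le\infty$. Let $V_i$ be the form of the vortex obtained by adding
$px_i$ to the divisor. Then a subsequence of $V_i$ has a radial limit.
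\end{lemma}

\begin{proof}
By \eqref{taubes}, $V_i=e^{w_i}V_i'$ with $\ddc w_i=(e^{w_i}-1)V_i'+p\,\delta_{x_i}$. Hence
$w_i\le0$ and $\int(1-e^{w_i})V_i'=p$. The functions $w_i-p\log|z|^2$ have locally bounded
Laplacians and are locally bounded above. By Harnack's inequality, a subsequence converges
locally uniformly, either to a finite limit or to $-\infty$. The second case would give
$\int_{\mathbb C}v'\dA\le p$, so it does not occur.

Since $w_i$ is superharmonic away from $x_i$, it is bounded below outside the unit disc by
its minimum on the unit circle. So the limit $w$ of $w_i$ is bounded near infinity. If
$\tilde w$ is a rotation of $w$, then $w-\tilde w$ is bounded on $\mathbb C$ and
$\ddc(w-\tilde w)=(e^w-e^{\tilde w})v'\dA$. Thus $(w-\tilde w)^2$ is a bounded subharmonic
function. It is constant, and the equation forces $w=\tilde w$.
\end{proof}

To treat large $d$, we need a good position for the other $d-2$ vortices. Put
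$\varpi_0=\omega_\Sigma/{\rm Vol}(\Sigma)$. Fix a point $x_0$ and a coordinate $z_0$ centered
there, such that locally $\varpi_0=\ddc\varphi$ with $\varphi=|z_0|^2+O(|z_0|^3)$.

\begin{lemma}\label{concentrate}
There are points $x_N\to x_0$ and effective divisors $D_N$ of degree $N$, supported outside
a fixed neighborhood of $x_0$, with the following property. Fix $\kappa>0$, and let
$(L_N,s_N)$ be the vortex with divisor $D_N$ for $\varpi=(N+\kappa)\varpi_0$. Use the
coordinate $z=\sqrt{N+\kappa}\,(z_0-z_0(x_N))$. Then every subsequence of $|s_N|^2$ has a
further subsequence converging locally uniformly to a positive radial function $v$ with
\[
\int_{\mathbb C}v\,\dA=\kappa,\qquad v(0)\ge1-1/\kappa .
\]
\end{lemma}

\begin{proof}
For small $\varepsilon>0$, let $f=\max(-\varphi,-\varepsilon)$ near $x_0$, extended by
$-\varepsilon$ to all of $\Sigma$. Then $\varpi_0+\ddc f$ is a probability measure that
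vanishes on the neighborhood $U=\{f>-\varepsilon\}$ of $x_0$. Choose $D_N$ outside $U$ so
that $\delta_{D_N}/N$ converges weakly to this measure. Let $f_N$ solve
$\ddc f_N=\delta_{D_N}/N-\varpi_0$ and have the same mean as $f$. Then $f_N\to f$ in $L^1$,
and smoothly on compact subsets of $U$. Hartogs' lemma gives $\limsup_N\sup(f_N-f)\le0$.

The function $f$ has a unique maximum at $x_0$, and it is nondegenerate. So $f_N$ has a
maximum point $x_N\to x_0$, and $\Phi_N:=N(f_N-f_N(x_N))$ satisfies
\[
\Phi_N\le-c\varrho^2\ \text{ on }\Sigma,\qquad
\Phi_N\longrightarrow-|z|^2\ \text{ locally uniformly}.
\]
Here $N$ is large, $c>0$ is fixed, and $\varrho$ is the distance from $x_N$ in the metric
$\varpi$.

Write $\log|s_N|^2=\Phi_N+\psi_N$, so that $\ddc\psi_N=V-\kappa\varpi_0$. We have
$0\le V\le\varpi$ and $\int V=\kappa$. The Green function of $\varpi_0$ is
$\log{\rm dist}^2+O(1)$, so Green's formula gives
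$|\psi_N-\psi_N(x_N)|\le C\log(2+\varrho)$. Hence
\[
|s_N|^2\le e^{\psi_N(x_N)}(2+\varrho)^Ce^{-c\varrho^2},
\]
and $|s_N|^2$ is comparable to $e^{\psi_N(x_N)}$ for $\varrho\le1$. Since $\int V=\kappa$,
the numbers $\psi_N(x_N)$ are bounded. A subsequence of $\psi_N$ therefore converges
locally uniformly to a function $\psi$ of logarithmic growth. The function
$v=e^{\psi-|z|^2}$ satisfies $\ddc\psi=v\,\dA$, and has integral $\kappa$ by dominated
convergence.

By Liouville's theorem, $\psi$ differs by a constant from the logarithmic potential of $v$.
So $\psi=\kappa\log|z|^2+O(1)$ at infinity, and $\psi$ differs from its rotations by bounded
functions. As in Lemma~\ref{add}, it is radial. Finally, $\ddc\log v=(v-1)\dA\le0$, so
$v\le v(0)\le1$. The same equation then gives $v\le e^{-(1-v(0))|z|^2}$. Integrating, we
get $\kappa(1-v(0))\le1$.
\end{proof}

\subsection{Comparison of the metrics}

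\begin{proof}[Proof of Theorem~\ref{mainab}(ii)]
Suppose that $\wL=\wG$ for a sequence $(q_i,d_i)$ with $q_i\to\infty$. Then $k_i=q_i-d_i$ is
a positive integer. By Lemmas~\ref{identity} and~\ref{stable}, it suffices to find vortices
with these parameters whose forms have a radial limit. After passing to a subsequence, there
are three cases.

If $d_i=d$ is constant, apply Lemma~\ref{add} with $p=d$ to the vortex with empty divisor.
Here $V_i'=q_i\varpi_0$, $z=\sqrt{q_i}\,z_0$ and $v'=1$.

If $d_i\to\infty$ and $k_i=k$ is constant, apply Lemma~\ref{concentrate} with $N=d_i-2$ and
$\kappa=k+2$. Then apply Lemma~\ref{add} with $p=2$.

If $d_i\to\infty$ and $k_i\to\infty$, let $N=d_i-2$. Let $u_i=\log|s|^2$ for the vortex with
divisor $D_N$ and area form $q_i\varpi_0$. For a fixed divisor, $|s|$ increases with $q$, by
\eqref{taubes} and the maximum principle. So Lemma~\ref{concentrate} gives
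$\liminf e^{u_i(x_N)}\ge1-1/\kappa$ for every $\kappa$, that is, $u_i(x_N)\to0$. Away from
$D_N$ we have $\ddc u_i=c_iu_i\varpi$, where $c_i=(e^{u_i}-1)/u_i\in(0,1]$. By Harnack's
inequality for $-u_i\ge0$, we get $u_i\to0$ locally uniformly in
$z=\sqrt{q_i}\,(z_0-z_0(x_N))$. Now apply Lemma~\ref{add} with $v'=1$ and $p=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainab}(iii)]
Fix $D=dx_0$, and a metric $|\cdot|_0$ on $\mathcal O(D)$ with Chern form $\gamma_0$. Let
$\mathcal V$ be the convex set of forms $V$ of integral $k$ for which $V/|s|_0^2$ is a smooth
area form. The map $\varpi\longmapsto V$ is a homeomorphism from the area forms of area $q$
onto $\mathcal V$. Indeed, its inverse is $\varpi=e^wV/|s|_0^2$, where $w$ solves
\[
\ddc w=e^wV/|s|_0^2-(V+\gamma_0).
\]
This equation has a unique smooth solution by \cite{KW}, since $\int(V+\gamma_0)=q>0$. Both
maps are continuous by the implicit function theorem.

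The function $\Theta$ is continuous on $\mathcal V$. It is real-analytic along line segments,
since it is computed by inverting the operator $-\ddc+V$, which is affine in $V$. So the
open set $\{\Theta\ne0\}$ is dense as soon as it is nonempty. Let $b$ be a smooth function
equal to $|z_0|^2$ near $x_0$ and positive elsewhere. Put
\[
V_i=C_i\,|s|_0^2\,(i^{-2}+b)^{-d-2}\varpi_0,\qquad i=1,2,\ldots,
\]
with $C_i$ chosen so that $\int V_i=k$. In the coordinate $z=iz_0$, this sequence has the
radial limit $C|z|^{2d}(1+|z|^2)^{-d-2}$ with $C>0$. Lemmas~\ref{stable} and~\ref{identity}
complete the proof.
\end{proof}

For the remaining part we use Calabi's rigidity theorem \cite{C}. It states that two linearly
full holomorphic maps from a connected manifold to projective spaces that induce the same
metric differ by a unitary transformation.

\begin{proof}[Proof of Theorem~\ref{mainab}(i)]
A nonzero Killing field forces $g\le1$. Suppose that $\wL=c\,\wG$. Then $\wG$ is invariant
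under the flow.

If $g=1$, the flow consists of translations. Pull back the Pl\"ucker bundle by the map
$x\longmapsto dx$. The result has positive degree, and by Calabi's theorem its isomorphism
class is invariant under the flow. But a line bundle of positive degree on an elliptic curve
is invariant under only finitely many translations.

Now let $g=0$, and choose an affine coordinate $z$ in which the flow consists of rotations.
Let $(L,s)$ be the vortex with divisor $(d-1)\cdot0+\infty$. Let $W\subset H^0(\Sigma,L)$ be
the span of $s/z$, $s$ and $sz$. We restrict both metrics to the plane
$\mathbb P(W)\subset\M$. The space $U=H^0(\Sigma,\mathcal L(-(d-2)\cdot0))$ consists of the
polynomials of degree at most $M=m-d+2\ge2$. The Pl\"ucker image of $\mathbb P(W)$ spans
$\bigwedge^2U^*$, by the expansion of $F$ in Lemma~\ref{identity}. By Calabi's theorem,
rotations act unitarily on $\bigwedge^2U^*$. Since $\dim U\ge3$, they act unitarily on $U$.
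So the monomials are orthogonal, and so is the dual basis $\epsilon_0,\ldots,\epsilon_M$.

Let $\chi=f(y)e^{-\sqrt{-1}\theta}$ and $\tilde\chi=\tilde f(y)e^{\sqrt{-1}\theta}$ be the
solutions of \eqref{chi} with principal parts $1/z$ at $0$ and $z$ at $\infty$, respectively.
For $j=1$, the proof of \eqref{positive} needs only $v=O(|z|^2)$. It shows that $f>0$, and
that $z\chi=e^{y/2}f$ decreases strictly from the value $1$. In particular $f$ is decreasing.
In the same way, $\tilde f$ is positive and increasing.

\smallskip
{\em Suppose that $M\ge3$.} Use the coordinates $t_1,t_2$ given by $s(1+t_1/z)(1+t_2z)$. The
form $\wG$ has the potential
\[
\log\big(|\epsilon|^2|\tilde\epsilon|^2-|\langle\epsilon,\tilde\epsilon\rangle|^2\big),
\qquad\epsilon=\sum_j(-t_1)^j\epsilon_j,\quad\tilde\epsilon=\sum_j(-t_2)^j\epsilon_{M-j}.
\]
The product $\langle\epsilon,\tilde\epsilon\rangle$ is homogeneous of degree $M$ in
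$(t_1,\bar t_2)$. So every potential $K$ of $\wG$ has $K_{1\bar12\bar2}=0$ at the origin.

For $\wL$, apply the gauge transformation $\exp(t_1(\chi-1/z)+t_2(\tilde\chi-z))$ to this
family. The first derivatives become $R\chi$ and $R\tilde\chi$, and the mixed second
derivative becomes $(0,\chi\tilde\chi s)$. Apply Lemma~\ref{second} to all lines through the
origin, and compare coefficients. With $\mu'=\chi\overline{\tilde\chi}|s|^2$ and
$u=G(\tilde f^2|s|^2)$, we obtain
\[
K_{1\bar12\bar2}=\|\Pi(0,\chi\tilde\chi s)\|^2-\int uf^2V-\langle G\mu',\mu'\rangle
<\int f^2(\tilde f^2-u)V .
\]
The function $u$ is radial, with $u''=\nu(u-\tilde f^2)$ and $u'\to0$ as $y\to\pm\infty$.
We claim that $u'\ge0$. On a maximal interval where $u'<0$, the function $u-\tilde f^2$ is
decreasing. So $u''$ cannot pass from negative to positive values there, although $u'$ tends
to zero at both ends. This contradiction proves the claim. As $y\to-\infty$, we have
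$u'=O(e^{2y})$ and $f^2=O(e^{-y})$. Integration by parts therefore gives
\[
K_{1\bar12\bar2}<-\int_{\mathbb R}f^2u''\,{\rm d}y=\int_{\mathbb R}(f^2)'u'\,{\rm d}y\le0 ,
\]
which is a contradiction.

\smallskip
{\em Suppose that $M=2$.} Then $\wG$ lifts to $\ddc\log H$ on $W\setminus\{0\}$, where $H$ is
a Hermitian form for which $s/z$, $s$ and $sz$ are orthogonal. For $\phi\in W\setminus\{0\}$,
define
\[
\mathcal K(\phi)=\min_\psi\int\big(\tfrac12|\db\psi|^2+e^\psi|\phi|^2\varpi-\psi V\big).
\]
The minimizer gives the vortex metric for $\phi$. Writing $p=R^*(0,\beta)=|s|^2\beta/s$, we
have
\[
\mathcal K(s+\beta)=k+2\,{\rm Re}\int p\,\varpi+\|\Pi(0,\beta)\|^2
-{\rm Re}\int p\,(Gp)\,\varpi+O(\|\beta\|^3).
\]
Replacing the base vortex $s$ by another one changes $\mathcal K$ by a constant. So this
expansion shows that $\mathcal K$ is a potential for $\wL$ on all of $W\setminus\{0\}$. The
function $\mathcal K-c\log H$ is then pluriharmonic, and it extends across $0$. It is
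constant, because $\mathcal K(a\phi)=\mathcal K(\phi)+k\log|a|^2$ for $a\in\mathbb C^*$.

Take $\beta=t_1s/z+t_2sz$. The expansion of $\log H(s+\beta)$ has no term in $t_1t_2$. On the
other hand, $G(|s|^2/z)=1/z-\chi$. So the coefficient of $t_1t_2$ in $\mathcal K(s+\beta)$ is
$-\int(1-z\chi)V<0$. This contradiction completes the proof.
\end{proof}

The condition $d\ge2$ cannot be dropped from Theorem~\ref{main}(b) or from parts (i) and (ii)
of Theorem~\ref{mainab}, as the round sphere shows.

\begin{corollary}\label{round}
Let $\Sigma$ be a round sphere, and let $1\le d<q$. If $\wL$ is a multiple of some $\wG$ on
$\M(n,r,d)$, then $n=r$ and $d=1$. Conversely, if $n=r$, $d=1$ and \eqref{quant} holds, then
$\wL=\wG$ for the ${\rm SU}(2)\times{\rm SU}(n)$-invariant inner product.
\end{corollary}

\begin{proof}
The sphere has gonality one, so the first assertion follows from Theorems~\ref{main}
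and~\ref{mainab}(i). For the second, $\M(n,n,1)=\mathbb P^1\times\mathbb P^{n-1}$, and both
forms are invariant under ${\rm SU}(2)\times{\rm SU}(n)$. They are cohomologous by
Proposition~\ref{class}, and hence equal.
\end{proof}

\end{document}
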